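\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\WF}{\mathrm{WF}}

\title{Prime forms and X-ray transform on Anosov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Guillarmou's theorem that the X-ray transform of an Anosov surface is injective on divergence-free symmetric tensors of every order. We factor holomorphic differentials into automorphic forms of weight less than $1$. At such weights the Pestov identity immediately gives flow invariant extensions, and H\"older's inequality is enough to multiply them. This replaces the microlocal product of distributions, Max Noether's theorem and the passage to a non-hyperelliptic cover. The argument also shows that tensors which are smooth coboundaries are potential on any closed surface of negative Euler characteristic without conjugate points.
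\end{abstract}

\maketitle

\section{Introduction}
The purpose of this work is to give an elementary proof of the injectivity of the X-ray transform on Anosov surfaces, a theorem of Guillarmou \cite[Theorem 1.4]{Gu}.

Let $(M,g)$ be a closed connected Riemannian surface. We write $\varphi_t$ for the geodesic flow on the unit tangent bundle $SM$, $X$ for its generator and $d\mu$ for the Liouville probability measure. A symmetric $m$-cotensor $f$ defines the function $\pi_m^*f(x,v):=f_x(v,\dots,v)$ on $SM$, and its X-ray transform $I_mf$ is the collection of the integrals of $\pi_m^*f$ over the closed orbits. If $D$ is the symmetrized covariant derivative, then $X\pi_{m-1}^*=\pi_m^*D$, so $I_m$ kills the potential tensors $Dh$. One therefore restricts $I_m$ to the kernel of the divergence $D^*$, which is the zero operator if $m=0$.

Injectivity on $\ker D^*$ was obtained in negative curvature by Guillemin-Kazhdan \cite{GK1} and, in all dimensions, by Croke-Sharafutdinov \cite{CS}. When the flow is only assumed Anosov, the cases $m=0,1$ are due to Dairbekov-Sharafutdinov \cite{DaSh}, and the case $m=2$ on surfaces to Paternain-Salo-Uhlmann \cite{PSU1}. Guillarmou settled all orders by means of an operator $\Pi$, given on smooth functions of mean zero by
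\[ \Pi F=\lim_{\la\to 0^+}\int_\rr e^{-\la|t|}F\circ\varphi_t\,dt \quad\textrm{in } C^{-\infty}(SM).\]
Its action on distributional tensors is recalled in Section \ref{secPi}.

\begin{theo}[Guillarmou]\label{main}
Assume that the geodesic flow of $(M,g)$ is Anosov, and let $f$ be a symmetric $m$-cotensor, $m\geq 0$, with $D^*f=0$.\\
1) If $f$ is smooth and $I_mf=0$, then $f=0$.\\
2) If $f$ is a distribution, $\pi_m^*f$ has mean zero and $\Pi\,\pi_m^*f=0$, then $f=0$.
\end{theo}
The mean in 2) vanishes automatically for odd $m$. For even $m$ this normalization is left implicit in \cite[Theorem 1.4]{Gu}, but it is needed: $\Pi 1=0$, and $1$ comes from the divergence-free symmetrization of $g^{\otimes m/2}$.

We deduce Theorem \ref{main} from the following statement, which involves no hyperbolicity.

\begin{theo}\label{cohom}
Assume that $(M,g)$ has no conjugate points and that its Euler characteristic $\chi(M)$ is negative. If $u\in C^\infty(SM)$ and $Xu=\pi_m^*f$, then $f=Dh$ for some smooth symmetric $(m-1)$-cotensor $h$. For $m=0$ this means that $f=0$.
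\end{theo}

Its proof consists in testing the equation against invariant distributions. On an oriented surface, we view holomorphic $m$-differentials as functions on $SM$ through $\pi_m^*$.

\begin{theo}\label{invdist}
Let $(M,g)$ be as in Theorem \ref{cohom} and oriented. For every holomorphic $m$-differential $q$, $m\geq 1$, there is $W\in C^{-\infty}(SM)$ with $XW=0$ whose Fourier series in the fibers has the form $q+W_{m+2}+W_{m+4}+\cdots$.
\end{theo}

We have not found these two statements in this generality in the literature. Theorem \ref{cohom} is proved in \cite[Theorem 1.7]{PSU1} for $m\leq 3$ on surfaces without focal points. Theorem \ref{invdist} is proved by Bohr-Lefeuvre-Paternain \cite[Theorem 1.2]{BLP} for non-hyperelliptic Anosov surfaces.

The simplest earlier proof of Theorem \ref{main} that we know combines \cite{PSU1} with \cite{BLP}. It first extends holomorphic $1$-forms to invariant distributions, by a coercive estimate that uses the stable and unstable bundles. It then multiplies these distributions after locating their wave front sets, which is done by propagation of singularities in \cite{BLP} and through the resolvent of the flow in \cite{Gu}. Max Noether's theorem shows that the products reach all $m$-differentials if $M$ is not hyperelliptic, and a finite cover handles the remaining surfaces.

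We keep the plan of \cite{PSU1,Gu}, which is to extend, multiply, pair and induct on $m$, but we change the factors. In Fourier modes, the Pestov identity and the absence of conjugate points give
\[ \sum_k (k^2-1)\|(Xu)_k\|^2\geq 0.\]
The coefficient vanishes at $k=1$, so this does not control the mode that pairs with $1$-forms. If instead $k$ runs over $\alpha,\alpha+2,\dots$ with $0<\alpha<1$, the first coefficient is negative and the others are positive. Forms of weight $\alpha$ then extend by the Riesz representation theorem. Moreover, for $\alpha=-1/\chi(M)$ there is a form of weight $\alpha$ with a single zero at any given point. Every holomorphic differential is a product of these, as a polynomial is a product of linear factors. Finally, a telescoping sum bounds the modes of the extensions in $H^1(M)$, hence in every $L^p(M)$ with $p<\infty$, and so they can be multiplied.

The forms with one zero are a version of the classical prime form \cite{Fay}. Twisting the Pestov identity by a line bundle is an idea of \cite{PSU3}, and producing invariant distributions from it by duality is an idea of \cite{PSU1}. The identity that we telescope is due to \cite{GK1}; under sign conditions on the curvature, such identities are used to bound invariant distributions in \cite{GK2,PSU2}.

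The proof of Theorem \ref{cohom} needs only textbook analysis and Riemann surface theory. Part 1) of Theorem \ref{main} then follows from the smooth Livsic theorem, as in the earlier proofs. Microlocal analysis appears only in Section \ref{secPi}, where it serves to define $\Pi$ and to reduce part 2) to Theorem \ref{cohom}. That reduction condenses ideas of \cite{Gu}, but no result of \cite{Gu} is used anywhere.

\section{The Pestov identity and invariant distributions}

In this section $M$ is oriented, $\chi(M)<0$, and $g$ has no conjugate points. The Gauss curvature is denoted by $K$.

\subsection{Automorphic functions}
The universal cover of $M$ is conformally the unit disc $\dd$, where we write $g=e^{2\omega}|dz|^2$. The universal cover of $SM$ is $\dd\x\rr$, the second coordinate $\theta$ being the angle with the real axis. Let $\Gamma$ be its group of deck transformations. Set $V:=\pl_\theta$, $X_\perp:=[X,V]$ and $\eta_\pm:=\frac12(X\pm iX_\perp)$. These vector fields commute with $\Gamma$, and they satisfy the standard formulas (see \cite[Section 2]{PSU1})
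\begin{equation}\label{structure}
\begin{gathered}
{}[V,X_\perp]=X,\qquad [X,X_\perp]=-KV,\\
\eta_-=\overline{\eta_+}=e^{-\omega-i\theta}\big(\pl_{\bar z}-i(\pl_{\bar z}\omega)\pl_\theta\big).
\end{gathered}
\end{equation}
In particular $X=\eta_++\eta_-$, $[V,\eta_\pm]=\pm i\eta_\pm$ and $[\eta_+,\eta_-]=\frac i2KV$.

A function $u$ on $\dd\x\rr$ has \emph{weight} $k\in\rr$ if $Vu=iku$. This means that $u=h(z)\zeta^k$ with $\zeta^k:=e^{k(i\theta-\omega)}$, and then
\begin{equation}\label{dbar}
\eta_-(h\zeta^k)=e^{-\omega-i\theta}(\pl_{\bar z}h)\,\zeta^k .
\end{equation}

For a character $\rho:\Gamma\to S^1$, let $C^\infty_\rho$ be the space of smooth functions on $\dd\x\rr$ such that $u\circ\sigma=\rho(\sigma)u$ for all $\sigma\in\Gamma$. For $u,u'\in C^\infty_\rho$ the product $u\overline{u'}$ descends to $SM$. We can thus define $(u,u'):=\int_{SM}u\overline{u'}\,d\mu$, with norm $\|\cdot\|$. The operators $X,X_\perp,V$ are skew-symmetric for this product, so $\eta_+^*=-\eta_-$.

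Let $\Omega_k^\rho\subset C^\infty_\rho$ consist of the functions of weight $k$. Different weights are orthogonal. If $\rho$ takes the value $e^{2\pi ik}$ on the translation $\theta\mapsto\theta+2\pi$, then $\Omega_k^\rho$ is the space of smooth sections of a Hermitian line bundle over $M$; otherwise it is zero. The operators $\eta_\pm:\Omega_k^\rho\to\Omega_{k\pm1}^\rho$ are elliptic by \eqref{dbar}. The formula for $[\eta_+,\eta_-]$ gives the Guillemin-Kazhdan identity
\begin{equation}\label{GK}
\|\eta_+w\|^2=\|\eta_-w\|^2-\tfrac k2(Kw,w),\qquad w\in\Omega_k^\rho .
\end{equation}

We omit $\rho$ when it is trivial. Each $u\in C^\infty(SM)$ has a Fourier series $\sum_{k\in\zz}u_k$ with $u_k\in\Omega_k$ and $\|u_k\|=\mc{O}(|k|^{-\infty})$. By \eqref{dbar}, $\Omega_m\cap\ker\eta_-$ is the space of holomorphic $m$-differentials.

\subsection{The Pestov identity}
The next lemma is well known for trivial $\rho$, see \cite[Sections 2 and 3]{PSU1}. The character plays no role in its proof.

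\begin{lemm}\label{pestov}
The Hermitian form $Q(\psi):=\|X\psi\|^2-(K\psi,\psi)$ is non-negative on $C^\infty_\rho$, and $Q(Vu)=\|VXu\|^2-\|Xu\|^2$ for all $u\in C^\infty_\rho$.
\end{lemm}
\begin{proof}
As there are no conjugate points, the index form $\int_\rr(|\dot y|^2-K|y|^2)dt$ along any geodesic is non-negative on $C_c^\infty(\rr)$. Take $y(t)=\beta(t)\psi(\varphi_t(p))$ with $p\in\dd\x\rr$ and $\beta\in C_c^\infty(\rr)$ real and non-zero. The result depends only on the image of $p$ in $SM$, and we integrate it against the invariant measure $d\mu$. The cross term contains $X|\psi|^2$ and drops out, leaving
\[ \|\beta\|_{L^2(\rr)}^2\,Q(\psi)+\|\dot\beta\|_{L^2(\rr)}^2\|\psi\|^2\geq0 .\]
Replacing $\beta(t)$ by $\beta(t/T)$ and letting $T\to\infty$ gives $Q(\psi)\geq0$.

By \eqref{structure} we have $[X,[X,V]]=-KV$ and $[V,[V,X]]=-X$, that is
\begin{equation}\label{jacobi}
(X^2+K)V=(2XV-VX)X,\qquad (2VX-XV)V=(V^2+1)X .
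\end{equation}
Since $2VX-XV$ is the adjoint of $2XV-VX$, we obtain
\[ Q(Vu)=-((X^2+K)Vu,Vu)=-(Xu,(V^2+1)Xu)=\|VXu\|^2-\|Xu\|^2. \qedhere\]
\end{proof}

\subsection{Invariant extension of forms of small weight}

\begin{prop}\label{extend}
Let $0<\alpha<1$, and let $a\in\Omega_\alpha^\rho$ be non-zero with $\eta_-a=0$. There are $w_k\in\Omega_k^\rho$, for $k\in\{\alpha,\alpha+2,\alpha+4,\dots\}$, such that
\begin{equation}\label{ladder}
w_\alpha=a,\qquad \eta_+w_k+\eta_-w_{k+2}=0,
\end{equation}
and $\|w_k\|_{L^p}\leq C_p(1+k)^2$ for every $p\in[1,\infty)$.
\end{prop}
\begin{proof}
Let $u$ be a finite sum of elements of $\Omega^\rho_{\alpha+1},\Omega^\rho_{\alpha+3},\dots$. The components $F_k$ of $F:=Xu$ have weights $k=\alpha,\alpha+2,\dots$, and Lemma \ref{pestov} says that
\[ (1-\alpha^2)\|F_\alpha\|^2\leq\sum_{k>\alpha}(k^2-1)\|F_k\|^2 .\]
The linear form $(F_k)_{k>\alpha}\mapsto-(F_\alpha,a)$ is therefore well defined, and it is bounded for the Hilbert norm whose square is the right-hand side. The Riesz representation theorem gives $L^2$ sections $w_k$ of weight $k>\alpha$ such that, with $w_\alpha:=a$,
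\[ \sum_{k>\alpha}\frac{\|w_k\|^2}{k^2-1}<\infty,\qquad \sum_{k\geq\alpha}((Xu)_k,w_k)=0\ \textrm{ for all such }u.\]
Taking $u\in\Omega^\rho_{k+1}$ shows that \eqref{ladder} holds weakly. By induction on $k$ and ellipticity of $\eta_-$, each $w_k$ is smooth.

We have $\|w_k\|\leq C(1+k)$. Since $\eta_-w_\alpha=0$ and $\|\eta_-w_{k+2}\|=\|\eta_+w_k\|$, the identities \eqref{GK} telescope:
\[ \|\eta_-w_{k+2}\|^2=\|\eta_+w_k\|^2=-\sum_{\ell\leq k}\tfrac \ell2(Kw_\ell,w_\ell)\leq C(1+k)^4 .\]
Hence $\|Xw_k\|+\|X_\perp w_k\|\leq C(1+k)^2$. Now $|w_k|$ is a Lipschitz function on $M$. As $X$ and $X_\perp$ project to an orthonormal basis of $TM$, its gradient has length at most $|Xw_k|+|X_\perp w_k|$ almost everywhere. Its norm in $H^1(M)$ is thus at most $C(1+k)^2$. Since $\dim M=2$, $H^1(M)$ embeds in $L^p(M)$ for all $p<\infty$.
\end{proof}

\subsection{Factorization of holomorphic differentials}
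From now on, we fix $\alpha:=-1/\chi(M)\in(0,\frac12]$.

\begin{lemm}\label{factor}
Let $m\geq1$ and $N:=m/\alpha$. Every non-zero $q\in\Omega_m\cap\ker\eta_-$ can be written $q=a_1\cdots a_N$ with $a_j\in\Omega_\alpha^{\rho_j}\cap\ker\eta_-$, for some characters $\rho_j$ whose product is trivial.
\end{lemm}
\begin{proof}
Let $p\in M$, and let $\Delta_g=4e^{-2\omega}\pl_z\pl_{\bar z}$ be the Laplacian. By Gauss-Bonnet, $2\pi\delta_p+\alpha K$ has integral zero on $M$, so it equals $\Delta_g\phi$ for some real $\phi$. Since $K=-\Delta_g\omega$ on $\dd$, the Laplacian of $\phi+\alpha\omega$ is $2\pi$ times the sum of the Dirac masses at the lifts of $p$.

Take a holomorphic function on $\dd$ having simple zeros at these lifts and no other zeros. The logarithm of its modulus differs from $\phi+\alpha\omega$ by a harmonic function. Multiplying it by the exponential of a holomorphic function, we get $A_p$, with the same zeros, such that $\log|A_p|=\phi+\alpha\omega$.

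The function $a_p:=A_p\zeta^\alpha$ has weight $\alpha$, lies in $\ker\eta_-$, and has $\Gamma$-invariant modulus $e^\phi$. For $\sigma\in\Gamma$, the function $a_p\circ\sigma$ has the same weight and modulus and also lies in $\ker\eta_-$. By \eqref{dbar}, $(a_p\circ\sigma)/a_p$ is then a meromorphic function of $z$ of modulus $1$, hence a constant $\rho_p(\sigma)$. Thus $\rho_p$ is a character and $a_p\in\Omega_\alpha^{\rho_p}$.

The differential $q$ has $-m\chi(M)=N$ zeros $p_1,\dots,p_N$ on $M$, counted with multiplicity. The quotient $q/(a_{p_1}\cdots a_{p_N})$ has weight $0$, so it is a holomorphic function on $\dd$. Its modulus descends to the compact surface $M$, so the quotient is constant by the maximum principle. We absorb the constant in the first factor. The product of the characters is trivial because $q$ is $\Gamma$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invdist}]
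We may assume $q\neq0$. Write $q=a_1\cdots a_N$ as in Lemma \ref{factor}, and let $(w^j_k)_k$ be given by Proposition \ref{extend} applied to $a_j$. For $k=m,m+2,\dots$, set
\[ W_k:=\sum_{k_1+\dots+k_N=k}w^1_{k_1}\cdots w^N_{k_N}.\]
The product of the characters is trivial, so $W_k\in\Omega_k$, and $W_m=q$. As $\eta_\pm$ are vector fields, the Leibniz rule, \eqref{ladder} and $\eta_-a_j=0$ give $\eta_-W_m=0$ and $\eta_+W_k+\eta_-W_{k+2}=0$.

The sum defining $W_k$ has at most $(1+k)^N$ terms. H\"older's inequality, with each factor in $L^{2N}$, yields $\|W_k\|\leq C(1+k)^{3N}$. The series $W:=\sum_kW_k$ therefore converges in $C^{-\infty}(SM)$. For $u\in C^\infty(SM)$ we have
\[ (Xu,W_m+W_{m+2}+\dots+W_k)=-(u,\eta_+W_k)=((\eta_-u)_k,W_k).\]
This tends to $0$ as $k\to\infty$, because the modes of $\eta_-u$ decay rapidly. Hence $XW=0$.
\end{proof}

\section{Injectivity of the X-ray transform}

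\subsection{The cohomological equation for tensors}

\begin{proof}[Proof of Theorem \ref{cohom}]
If $M$ is not orientable, we solve the problem on its orientation cover and average $h$ over the deck involution. So let $M$ be oriented. Say that $F\in C^\infty(SM)$ has degree $\leq m$ if $F_k=0$ for $|k|>m$. We prove the following claim by induction on $m$:
\begin{quote}
if $F=Xu$ has degree $\leq m$ and $u\in C^\infty(SM)$, then $F=Xu'$ for some smooth $u'$ of degree $\leq m-1$.
\end{quote}
This suffices. Indeed, $\pi_m^*$ identifies smooth symmetric $m$-cotensors with $\Omega_m\oplus\Omega_{m-2}\oplus\dots\oplus\Omega_{-m}$, and $X$ reverses the parity of modes. When $F=\pi_m^*f$, we may therefore discard the modes of $u'$ that have the parity of $m$. Then $u'=\pi_{m-1}^*h$ and $f=Dh$.

\textbf{The cases $m=0,1$.} Lemma \ref{pestov} gives
\[ 0\leq Q(Vu)=\|VF\|^2-\|F\|^2=-\|F_0\|^2.\]
So $F_0=0$, which settles $m=0$. If $m=1$, then $F$ is a $1$-form $A\,dz+B\,d\bar z$ and $Q(Vu)=0$. The Cauchy-Schwarz inequality for the non-negative form $Q$ gives $(X^2+K)Vu=0$. By \eqref{jacobi}, \eqref{dbar} and its conjugate, this reads
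\[ 0=(2XV-VX)F=2i(\eta_-F_1-\eta_+F_{-1})=2ie^{-2\omega}(\pl_{\bar z}A-\pl_zB).\]
The $1$-form $F$ is thus closed. Its integrals over closed geodesics vanish because $F=Xu$, and every non-trivial free homotopy class contains a closed geodesic. So $F$ is exact, which means that $F=Xu'$ with $u'\in\Omega_0$.

\textbf{The case $m\geq2$.} Let $q\in\Omega_m\cap\ker\eta_-$, and let $W$ be given by Theorem \ref{invdist}. The modes of $F$ are at most $m$ and those of $W$ are at least $m$, so
\[ (F_m,q)=(Xu,W)=0.\]
Thus $F_m$ is orthogonal to the kernel of the adjoint of the elliptic operator $\eta_+:\Omega_{m-1}\to\Omega_m$. It follows that $F_m=\eta_+h_+$ for some $h_+\in\Omega_{m-1}$. The same argument for $\bar u$ gives $F_{-m}=\eta_-h_-$ with $h_-\in\Omega_{1-m}$. Then
\[ X(u-h_+-h_-)=F-F_m-F_{-m}-\eta_-h_+-\eta_+h_-\]
has degree $\leq m-1$, and the induction hypothesis proves the claim.
\end{proof}

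\begin{proof}[Proof of 1) in Theorem \ref{main}]
An Anosov surface has no conjugate points \cite{Kl} and is not flat. By Hopf's theorem \cite{Hopf}, a closed non-flat surface without conjugate points has $\chi(M)<0$. So Theorem \ref{cohom} applies to $M$.

The flow is ergodic for $d\mu$ \cite{An}, hence transitive. The smooth Livsic theorem \cite{DMM} states that, for a transitive Anosov flow, a smooth function with zero integral over every closed orbit equals $Xu$ for some smooth $u$. Thus $I_mf=0$ gives $\pi_m^*f=Xu$, and so $f=0$ if $m=0$ and $f=Dh$ otherwise. In the latter case $\|f\|_{L^2}^2=\langle h,D^*f\rangle_{L^2}=0$.
\end{proof}

\subsection{The kernel of \texorpdfstring{$\Pi\,\pi_m^*$}{Pi}}\label{secPi}
Here the flow is Anosov. Let $\Phi_t$ be its symplectic lift to $T^*(SM)$. Let $\Sigma$, $H^*$, $E_s^*$ and $E_u^*$ be the annihilators of $\rr X$, of the vertical bundle, of $\rr X\oplus E_s$ and of $\rr X\oplus E_u$, where $E_s,E_u$ are the stable and unstable bundles. Set $\mc N:=\Sigma\cap H^*$. Intersections of these sets are understood away from the zero section.

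The absence of conjugate points means that the sets $\Phi_t(\mc N)$, $t\in\rr$, are pairwise disjoint. The weak stable and unstable bundles are transverse to the vertical bundle (\cite{Kl}, \cite[Theorem 2.50]{Pa}), so $H^*$ meets neither $E_s^*$ nor $E_u^*$. As $E_s^*$ and $E_u^*$ are invariant and disjoint, the sets
\[ \mc A_-:=E_u^*\cup\bigcup_{t>0}\Phi_t(\mc N),\qquad \mc A_+:=E_s^*\cup\bigcup_{t<0}\Phi_t(\mc N)\]
are disjoint.

\textbf{The operator $\Pi$.} By Faure-Sj\"ostrand \cite{FaSj}, the two resolvents
\[ \int_0^\infty e^{-\la t}e^{\pm tX}dt:C^\infty(SM)\to C^{-\infty}(SM)\]
continue meromorphically from ${\rm Re}\,\la>0$ to $\mathbb{C}$. By the mean ergodic theorem, the pole at $\la=0$ is simple and its residue is the mean value. Let $T_\pm$ be the constant terms of the Laurent expansions at $0$. Then $XT_-F=F-\int F\,d\mu$, and by definition $\Pi:=T_++T_-$.

Dyatlov-Zworski \cite[Proposition 3.3]{DyZw} prove that $\WF'(T_-)$ is contained in the union of the diagonal, of $\{(\Phi_t(\xi),\xi);\ t\geq0,\ \xi\in\Sigma\}$ and of $E_u^*\x E_s^*$. Reversing time gives the corresponding statement for $T_+$. By \cite[Theorem 8.2.13]{Ho}, the operators $T_\pm$ therefore extend continuously to distributions $F$ with $\WF(F)\subset H^*$, and
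\begin{equation}\label{WFT}
\WF(T_\pm F)\subset\WF(F)\cup\mc A_\pm .
\end{equation}
This applies to $F=\pi_m^*f$, which is locally a sum of smooth multiples of distributions pulled back from $M$. It defines $\Pi\,\pi_m^*$ on distributional tensors.

\begin{proof}[Proof of 2) in Theorem \ref{main}]
Let $F:=\pi_m^*f$ and $u:=T_-F=-T_+F$. Then $Xu=F$. Since $\mc A_+$ and $\mc A_-$ are disjoint, \eqref{WFT} gives
\begin{equation}\label{WFu}
\WF(u)\subset\WF(F)\subset H^*.
\end{equation}
If $f$ is smooth then so is $u$, and we conclude by Theorem \ref{cohom} as in part 1). It remains to see that $f$ is necessarily smooth.

Let $\beta\in C_c^\infty(\rr)$ be even, equal to $1$ near $0$, and with small support. Set
\[ G:=\int_\rr\beta(t)e^{tX}F\,dt=-\int_\rr\dot\beta(t)e^{tX}u\,dt .\]
All the $X^jG$ lie in one Sobolev space, so $\WF(G)\subset\Sigma$ by ellipticity. Together with \eqref{WFu}, this places $\WF(G)$ in the union of the sets $\Phi_{-t}(\mc N)$ for $t\in{\rm supp}\,\dot\beta$. This union misses $H^*$. Hence $Pf:={\pi_m}_*G$ is smooth, where ${\pi_m}_*$ is the adjoint of $\pi_m^*$, an integral over the fibers.

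Locally and modulo smoothing operators, $P$ is the normal operator of the X-ray transform on a small geodesic disc. By \cite[Theorems 2.1 and 3.1]{SSU}, it is a pseudo-differential operator of order $-1$, and the pair $(P,D^*)$ has a left parametrix. Concretely, the principal symbol of $P$ at $\xi$ is a non-zero multiple of $|\xi|^{-1}$ times the orthogonal projection on $v^{\otimes m}$, where $v$ is a unit covector orthogonal to $\xi$, and $v^{\otimes m}$ spans the kernel of the symbol of $D^*$. Since $Pf$ is smooth and $D^*f=0$, the tensor $f$ is smooth.
\end{proof}

\end{document}
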